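\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}
\usepackage{natbib}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{Connecting the tiers of rooted phylogenetic network space\\ one tip at a time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Tail moves extend the subtree prune and regraft operation from rooted trees to rooted phylogenetic networks. Janssen, Jones, Erd\H{o}s, van Iersel and Scornavacca proved that any two binary networks on the same $n$ leaves, both with $k$ reticulations, are joined by at most $3n+6k$ tail moves unless $(n,k)=(2,1)$. They also proved that distance-1 tail moves suffice for connectedness. We give a short, self-contained proof of these results. We cut the network at its reticulations and move only the tips of the resulting forest. At most $k+1$ moves fix a few tips in positions that rule out parallel edges, after which the other tips can be put in place one by one, as in a tree. The argument lowers the bound to $n+3k$.
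\end{abstract}

\section{Introduction}

Evolutionary histories that involve hybridization, recombination or gene transfer cannot be drawn as trees. They are modelled by \emph{phylogenetic networks}, in which lineages merge as well as split. A merging point is called a \emph{reticulation}, and the networks with a given leaf set and a given number of reticulations form a \emph{tier}.

Many inference methods search a tier by applying small changes, called \emph{rearrangement moves}, to a current network. Such a search can reach every candidate only if the moves connect the tier. The same property is needed for Markov chain sampling \citep[see][]{vanIersel}.

Connectedness has been established for several kinds of moves. \citet{Huber} treated unrooted networks. For rooted networks, \citet{Bordewich} studied SNPR moves, and \citet{Gambette} studied rSPR moves, which relocate the head or the tail of an edge, together with their local version, rNNI moves. \citet{JJEIS} then showed that \emph{tail moves} alone connect every tier except the one with two leaves and one reticulation.

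Their paper contains two proofs. The first starts from the theorem of \citeauthor{Gambette} and simulates each type of local head move by tail moves. The second extends a partial isomorphism upwards from the leaves, and gives a bound of $3n+6k$ moves for $n$ leaves and $k$ reticulations. Both need several levels of nested cases, mostly to get around moves that would create parallel edges. \citet{Heading} later proved connectedness under head moves and gave simulations between head and tail moves, and \citet{EFM} treated tree-based networks. The thesis of \citet{Thesis} is a further account of the subject. We did not have access to it, and our comparisons are with the articles just cited.

In this paper we prove the theorem of \citet{JJEIS} directly from the definitions, including the one-leaf tiers, the bound on the number of moves and the distance-1 version. We number the reticulations from top to bottom and cut the network at each of them. Acyclicity then becomes a condition on which tree of the forest contains which tip. Parallel edges correspond to two sibling tips with the same label. The main step is to separate such pairs (Lemma~\ref{lem:link}). It rests on a simple fact: whenever a pair obstructs a move, a member of that pair can be moved instead. The resulting bounds are listed in Table~\ref{tab:bounds}.

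\begin{table}[h]
\centering
\begin{tabular}{|l|c|c|}
\hline
\textbf{Move} & \textbf{\citet{JJEIS}} & \textbf{This paper}\\ \hline
Tail & $3n+6k$ & $n+3k$\\
rSPR & $2n+3k-1$ & $n+3k$\\
Distance-1 tail, rNNI & $(3n+6k)(n+3k-1)$ & $(n+3k)(n+2k-1)$\\ \hline
\end{tabular}
\caption{Upper bounds on the diameter of the $k$-th tier with $n$ leaves, for $(n,k)\neq(2,1)$.}
\label{tab:bounds}
\end{table}

Several ingredients come from earlier work. Cutting at the reticulations is essentially the decomposition into tree components of \citet{Gunawan}. Placing tips one at a time is the folklore proof that the rSPR diameter of tree space is linear. Our blocked tips are a case of the triangle obstruction of \citet{JJEIS}, and Lemma~\ref{lem:slide} is a slight sharpening of one of their lemmas, proved by the same idea. Intermediate networks with all reticulations on one path also occur in \citet{EFM}. No result from these papers is assumed in the proofs.

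\section{Definitions and properties}

\subsection{Phylogenetic networks}

Throughout, $X$ is a set of $n\geq 1$ taxa, none of which is an integer.

\begin{definition}
A \emph{network} on $X$ is a directed acyclic graph without parallel edges whose nodes are
\begin{itemize}
\item one \emph{root}, with indegree 0 and outdegree 1;
\item \emph{leaves}, with indegree 1 and outdegree 0, labelled bijectively by $X$;
\item \emph{tree nodes}, with indegree 1 and outdegree 2;
\item \emph{reticulations}, with indegree 2 and outdegree 1.
\end{itemize}
The \emph{$k$-th tier} on $X$ consists of the networks with $k$ reticulations.
\end{definition}

Networks are considered up to isomorphisms of directed graphs that preserve leaf labels. Comparing the sums of indegrees and outdegrees shows that a network in the $k$-th tier has $n+k-1$ tree nodes.

\subsection{Rearrangement moves}

\begin{definition}[Tail move]
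Let $(u,v)$ be an edge whose tail $u$ is a tree node. To \emph{prune} it, delete it and replace the two remaining edges $(p,u),(u,c)$ at $u$ by a single edge $f_0=(p,c)$, discarding $u$. To \emph{regraft} it on an edge $f$ of the pruned graph, subdivide $f$ by a new node $u'$ and add the edge $(u',v)$.

A \emph{tail move} is a pruning followed by a regrafting that turns a network into a network. It has \emph{distance 1} if $f$ and $f_0$ are distinct and share a node.
\end{definition}

This agrees with the definition of \citet{JJEIS}, who subdivide $f$ before removing $u$. A tail move is undone by moving the same edge back to $f_0$. Every tail move is an rSPR move, and every distance-1 tail move is an rNNI move.

\subsection{Tail moves in a forest}

A \emph{planted tree} is a tree directed away from a root of outdegree 1, in which every other node is a tree node or has outdegree 0. The nodes of outdegree 0 are its \emph{tips}. Two tips with a common parent are \emph{siblings} and form a \emph{cherry}. A tip is \emph{alone} if it is the only tip of its tree.

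\begin{definition}
A \emph{cut forest} is a sequence $F=(T_0,\dots,T_k)$ of planted trees with $n+2k$ tips in total. Each taxon labels one tip, and each \emph{index} $j\in\{1,\dots,k\}$ labels two tips, called \emph{twins}. We require:
\begin{enumerate}
\item[(F1)] the tips labelled $j$ lie in $T_0\cup\dots\cup T_{j-1}$, for each index $j$;
\item[(F2)] no twins are siblings.
\end{enumerate}
\end{definition}

To \emph{glue} a cut forest, identify the two tips labelled $j$ with the root of $T_j$, for each index $j$.

\begin{observation}\label{obs:glue}
Gluing a cut forest gives a network in the $k$-th tier on $X$, and every network in this tier arises in this way.
\end{observation}

\begin{proof}
The glued graph has the required degrees. By (F1), the indices of the glued nodes increase strictly along any directed path, so there is no directed cycle. By (F2), there are no parallel edges.

Conversely, given a network, number its reticulations $r_1,\dots,r_k$ so that ancestors come before descendants. Detach the two edges entering $r_j$ and give each a new head labelled $j$. All indegrees are now at most 1. We are therefore left with $k+1$ planted trees, rooted at the root of the network and at $r_1,\dots,r_k$. The numbering gives (F1), and the absence of parallel edges gives (F2).
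\end{proof}

If a tip $a$ is not alone, its parent is a tree node, so we can prune the edge entering $a$ and regraft it on an edge of any of the trees. We speak of pruning and regrafting $a$. If the result is again a cut forest, we call this a \emph{tip move}. Gluing does not change the set of edges, so Observation~\ref{obs:glue} shows that \emph{every tip move is a tail move of the glued network}. The reverse of a tip move is a tip move.

An index $j$ \emph{blocks} a tip $a$ if pruning $a$ makes the two tips labelled $j$ siblings. A tip is \emph{free} if it is neither alone nor blocked.

\begin{observation}\label{obs:free}
In a cut forest the following hold.
\begin{enumerate}
\item[(a)] A free tip can be moved to any edge permitted by (F1), other than the edge entering its twin (if it has one).
\item[(b)] An index $j$ blocks at most one tip, and that tip has a sibling labelled $j$.
\item[(c)] If $j$ blocks a tip, then the two tips labelled $j$ lie in the same tree and one of them is free.
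\end{enumerate}
\end{observation}

\begin{proof}
Pruning a free tip $a$ creates no sibling twins, and the only cherry that regrafting can create consists of $a$ and the head of the subdivided edge. This gives (a).

Now suppose that $j$ blocks $a$. In bracket notation, the forest then has a pendant subtree $((a,b),b')$, where $b$ and $b'$ are the tips labelled $j$. Thus $a$ is the only other tip below the lowest common ancestor of $b$ and $b'$, which gives (b). Pruning $b$ creates only the cherry $\{a,b'\}$, whose labels differ. So $b$ is free, which gives (c).
\end{proof}

\section{Tip moves connect the tiers}

In this section we prove the main theorem. We first separate the twins with labels $2,\dots,k$ by placing them in different trees. The twins labelled 1 must both stay in $T_0$, so we keep them apart by giving one of them a permanent sibling. Then we place the remaining tips. In the three lemmas we assume $k\geq1$.

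\begin{definition}
An index $j\geq2$ is \emph{linked} if exactly one tip labelled $j$ lies in $T_{j-1}$. A cut forest is \emph{linked} if all of $2,\dots,k$ are linked.
\end{definition}

\begin{lemma}\label{lem:link}
Every cut forest can be made linked by at most $k-1$ tip moves.
\end{lemma}

\begin{proof}
Let $j\geq2$ be the least index that is not linked. The trees $T_0,\dots,T_{j-2}$ contain tips labelled $1,\dots,j-1$, respectively, and $T_{j-1}$ contains both tips labelled $j$ or neither. By (F1), therefore, neither tip labelled $j$ is alone. By Observation~\ref{obs:free}(b), one of them is not blocked by 1. Either this tip is free, or it is blocked by an index $h\geq2$. In the latter case, Observation~\ref{obs:free}(c) shows that $h$ is not linked and that a tip labelled $h$ is free.

In either case we have a free tip whose label $\ell\geq2$ is not linked. If both tips labelled $\ell$ lie in $T_{\ell-1}$, move the free one to the root edge of $T_0$. If neither does, move it to the root edge of $T_{\ell-1}$. The receiving tree does not contain its twin, so Observation~\ref{obs:free}(a) allows the move. Now $\ell$ is linked, and no other tip has changed trees. Repeat until all $k-1$ indices are linked.
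\end{proof}

For example, let $k=3$ and $T_0=\bigl(((1,2),1),((3,2),3)\bigr)$. Both tips labelled 2 are blocked, one by 1 and one by 3, so the proof links 3 first.

Next, fix a taxon $x$ and a \emph{guard label} $g$. For $k\geq2$ we take $g=2$. For $k=1$ we take a taxon $g\neq x$, to be specified in the proof of Theorem~\ref{thm:main}.

\begin{definition}
A cut forest is \emph{anchored} if it is linked, $T_0$ has a cherry with labels $1$ and $g$, and $x$ lies in $T_k$.
\end{definition}

\begin{lemma}\label{lem:anchor}
Let $F$ be a linked cut forest. If $k=1$, assume that $g$ is not alone. Then $F$ can be anchored by at most two tip moves.
\end{lemma}

\begin{proof}
Since $F$ is linked, only the index 1 can block a tip. Let $a$ be the tip labelled $g$ if $k=1$, and the unique tip labelled 2 in $T_0$ if $k\geq2$. In both cases $a$ is not alone. If $a$ has no sibling labelled 1, then it is free by Observation~\ref{obs:free}(b), and we move it to an edge entering a tip labelled 1. The forest is still linked and now has the required cherry.

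If $x$ lies in $T_i$ with $i<k$, then it is not alone, because $T_i$ contains a tip labelled $i+1$. Pruning $x$ leaves the cherry intact, so 1 does not block $x$. Hence $x$ is free, and we move it to the root edge of $T_k$.
\end{proof}

For a set $S$ of tips that meets every tree of $F$, let $F|S$ be the sequence of planted trees obtained by pruning and discarding all tips outside $S$. Each edge of $F|S$ corresponds to a directed path in $F$.

\begin{lemma}\label{lem:insert}
Let $F$ and $F'$ be anchored cut forests, with the same $x$ and $g$. Then at most $n+k-2$ tip moves turn $F$ into $F'$.
\end{lemma}

\begin{proof}
In each forest, call the following $k+2$ tips \emph{anchors}: the two tips of the cherry labelled $1,g$ in $T_0$, the tip labelled $i+1$ in $T_i$ for $1\leq i<k$, and the tip $x$ in $T_k$. Identify the tips of $F$ with those of $F'$ so that labels agree and anchors correspond to anchors. If $S$ is the set of anchors, then $F|S=F'|S$.

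Suppose now that $F|S=F'|S$ for some set $S$ containing the anchors, and let $a\notin S$ be a tip. The forest $F'|(S\cup\{a\})$ arises from $F'|S$ by grafting $a$ on some edge $e$. Prune $a$ from $F$, which is possible because its tree contains an anchor. Regraft it on any edge of the path corresponding to $e$. The result $F^*$ satisfies
\[
F^*|(S\cup\{a\})=F'|(S\cup\{a\}).
\]

We check that $F^*$ is an anchored cut forest with the same anchors. Every tip lies in the tree with the same number as in $F$ or as in $F'$. So (F1) holds, $x$ lies in $T_k$, and for each $j\geq2$ the anchor is the only tip labelled $j$ in $T_{j-1}$. The two anchors in $T_0$ are siblings in $F'$, so $e$ does not end in either of them, and they are still siblings in $F^*$. Thus the twins labelled 1 are not siblings, and all other twins lie in different trees. This gives (F2).

Replace $F$ by $F^*$ and $S$ by $S\cup\{a\}$, and repeat. After $(n+2k)-(k+2)=n+k-2$ steps, $S$ contains all tips and $F=F'$.
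\end{proof}

\begin{theorem}\label{thm:main}
Let $N$ and $N'$ be networks in the $k$-th tier on $X$, where $(n,k)\neq(2,1)$. Then at most $n+3k$ tail moves turn $N$ into $N'$.
\end{theorem}

\begin{proof}
By Observation~\ref{obs:glue}, $N$ and $N'$ are obtained by gluing cut forests $F$ and $F'$, and it suffices to join these by tip moves. If $k=0$, conditions (F1) and (F2) are vacuous. The regrafting step in the proof of Lemma~\ref{lem:insert}, started from a single tip, then turns $F$ into $F'$ in $n-1$ steps.

If $k\geq2$, let $x$ be any taxon. If $k=1$, then $T_0$ has at least three tips by (F1) and (F2), and $T_1$ has at least one. So $n\geq2$, and hence $n\geq3$ by hypothesis. In each of $F$ and $F'$ at most one taxon is alone, namely in $T_1$. Choose a taxon $g$ that is alone in neither forest, and let $x$ be any other taxon.

By Lemmas~\ref{lem:link} and~\ref{lem:anchor}, each of $F$ and $F'$ can be anchored in at most $k+1$ moves. (For $k=1$, the first lemma makes no move.) Join the two anchored forests by Lemma~\ref{lem:insert}, and reverse the moves made from $F'$. The total is at most $2(k+1)+(n+k-2)=n+3k$.
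\end{proof}

The excluded tier is indeed disconnected. For $X=\{x,y\}$ and $k=1$, the only cut forests are $T_0=((1,y),1)$ with $x$ alone in $T_1$, and the same forest with $x$ and $y$ exchanged. A tail move can change a leaf child of a reticulation only into a tree node. So no tail move turns one of these two networks into the other.

\section{Distances and diameter bounds}

For a class $\mathcal M$ of moves, let $\Delta_k^{\mathcal M}(n)$ be the least $d$ such that any two networks in the $k$-th tier on $X$ are joined by at most $d$ moves from $\mathcal M$. We write $\mathrm{Tail}_1$ for the class of distance-1 tail moves. To pass to this class, we slide a tail to its destination one node at a time.

\begin{lemma}\label{lem:slide}
A tail move in the $k$-th tier on $X$ can be replaced by at most $n+2k-1$ distance-1 tail moves.
\end{lemma}

\begin{proof}
Let $G$ be the graph obtained by pruning the moving edge $(u,v)$. If $G$ has a pair of parallel edges, then $f_0$ is one of them and the regrafting must take place on one of them. The network is then unchanged, and no moves are needed.

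Otherwise, call an edge $(s,t)$ of $G$ \emph{admissible} if regrafting on it gives a network. This holds exactly when $t\neq v$ and $G$ has no directed path from $v$ to $s$, where paths of length 0 count. If $(s,t)$ is admissible and $s$ is not the root, then $s\neq v$, so some edge of $G$ enters $s$, and that edge is admissible too. Going upwards in this way, we reach the root edge from every admissible edge.

Hence the old and the new position of the tail are joined by a sequence of admissible edges in which consecutive edges share a node. Each step of a shortest such sequence is a distance-1 tail move. No node is the shared node of two steps, since we could then shorten the sequence. Every shared node is a tree node or a reticulation of the original network, and there are $n+2k-1$ of these.
\end{proof}

Theorem~\ref{thm:main} and Lemma~\ref{lem:slide} give the bounds of Table~\ref{tab:bounds}.

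\begin{theorem}
If $(n,k)\neq(2,1)$, then the $k$-th tier on $X$ is connected by distance-1 tail moves, and
\begin{align*}
\Delta_k^{\mathrm{rSPR}}(n)&\leq\Delta_k^{\mathrm{Tail}}(n)\leq n+3k,\\
\Delta_k^{\mathrm{rNNI}}(n)&\leq\Delta_k^{\mathrm{Tail}_1}(n)\leq(n+3k)(n+2k-1).
\end{align*}
\end{theorem}

\section{Discussion}

The sequences of Theorem~\ref{thm:main} move only edges that end in a leaf or a reticulation, and they respect one fixed ordering of the reticulations. This is why directed cycles never have to be considered after Observation~\ref{obs:glue}. The proof also accounts for the exceptional tier. With one reticulation, each of the two networks can disqualify one taxon as a guard, and a third taxon ensures that a choice remains.

\citet{JJEIS} give a lower bound of $n-\Theta(\sqrt n)$ on the tail and rSPR diameters, so the coefficient of $n$ in $n+3k$ cannot be reduced. We do not know the best coefficient of $k$. Their lower bounds, their NP-hardness theorem and their results on unrooted networks are separate from the connectedness theorem and are not reproved here.

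\end{document}
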